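\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Se}{S_{\mathrm{even}}}
\newcommand{\So}{S_{\mathrm{odd}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\uo}{\underline{\omega}}

\title{Gaps in partitions and Jacobi style identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one page proof of the three variable Jacobi style identities that Bal\'azs, Fretwell and Jay obtained from blocking measures of $0$-$1$-$2$ particle systems. Recording the gaps between the parts of a partition shows that the coefficients of a one sided product are partial sums of their normalising factors. A change of variable and monotone convergence then give the identities. As a consequence we write the normalising factors as infinite products and prove the expansions that those authors conjectured. The same argument also gives their $k$-exclusion identities, with $k-1$ additional parameters.
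\end{abstract}

\maketitle

\section{Introduction}
For complex $q$ and $z$ with $|q|<1$ and $z\neq 0$, the Jacobi triple product states that
\begin{equation}\label{jtp}
\sum_{n\in\Z}q^{n^2}z^n=\prod_{i\geq 1}(1-q^{2i})(1+q^{2i-1}z)(1+q^{2i-1}z^{-1}).
\end{equation}
Among its many proofs is a probabilistic one, due to Bal\'azs and Bowen \cite{blocking}. They ``stand up'' the asymmetric simple exclusion process, by recording the distances between its particles, and compare stationary measures before and after.

In \cite{bfj}, Bal\'azs, Fretwell and Jay carried this programme over to systems with up to two particles at a site. Their main result, stated there for $t\geq 1$, is the following.

\begin{thm}[{\cite[Theorem 1.1]{bfj}}]\label{main}
For $0<q<1$, $t>0$ and $z>0$
\begin{align*}
2\sum_{\ell\in\Z}\Se(q,t)\,q^{\ell(\ell+1)}z^{2\ell}&=P(z)+P(-z),\\
2t\sum_{\ell\in\Z}\So(q,t)\,q^{(\ell+1)^2}z^{2\ell+1}&=P(z)-P(-z),
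\end{align*}
where
\[P(z)=\prod_{i\geq 1}(1+tzq^i+z^2q^{2i})(1+tz^{-1}q^{i-1}+z^{-2}q^{2(i-1)}).\]
\end{thm}

To define the normalising factors on the left, consider sequences $\uo=(\omega_i)_{i\geq 1}$ of non-negative integers in which no two neighbouring entries are both zero. Let $\cH^e$ consist of those with $\omega_i=\I\{i\text{ even}\}$ for all large $i$, and $\cH^o$ of those with $\omega_i=\I\{i\text{ odd}\}$ for all large $i$. Then
\begin{align*}
\Se(q,t)&=\sum_{\uo\in\cH^e}q^{\sum_{i\text{ odd}}i\omega_i+\sum_{i\text{ even}}i(\omega_i-1)}\;t^{2\left(\sum_{i\text{ odd}}\I\{\omega_i\geq 1\}-\sum_{i\text{ even}}\I\{\omega_i=0\}\right)},\\
\So(q,t)&=\sum_{\uo\in\cH^o}q^{\sum_{i\text{ even}}i\omega_i+\sum_{i\text{ odd}}i(\omega_i-1)}\;t^{2\left(\sum_{i\text{ even}}\I\{\omega_i\geq 1\}-\sum_{i\text{ odd}}\I\{\omega_i=0\}\right)}.
\end{align*}
(Our $q$ and $\omega_i$ are the $\tilde q$ and $\omega_{-i}$ of \cite{bfj}.)

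The two arguments for Theorem \ref{main} that we know of are both in \cite[Section 3]{bfj}. The first conditions a product blocking measure on a conserved quantity, finds the stationary measure of the stood up process, and equates the two by uniqueness. The second expands $P(z)$ in generalised Frobenius partitions \cite{frobenius} and uses two families of bijections on generalised Young diagrams. One family handles the coefficients of $z^0$ and $z^{-1}$, with its verification left to the reader, and the other reduces the remaining coefficients to these. The authors also credit a referee with the observation that probability can be avoided, but do not describe the referee's argument.

In Section \ref{three section} we prove Theorem \ref{main} from scratch. The key observation is that the coefficient of $x^n$ in the one sided product $\prod_{i\geq 1}(1+txq^i+x^2q^{2i})$ is, up to a monomial, a partial sum of the series defining $\Se$ or $\So$. To see this one only has to take differences of consecutive parts of an ordinary partition. Putting $x=zq^{-N}$ and letting $N\to\infty$ then gives all the coefficients of $P(z)$ at once. No Markov processes, Frobenius partitions or known $q$-series identities are used.

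Neither device is new. Taking differences of parts is classical, and is a finite counterpart of the standing up map of \cite{blocking,bfj}. Shifting a one sided expansion to reach a two sided one goes back to Cauchy. The version we use is the semi-finite method of Chen and Fu \cite{chenfu}, and the closest argument to ours is that of Zhu \cite{zhu}, who applied it to Euler's expansion of $\prod_{i\geq 0}(1+xq^i)$ to prove \eqref{jtp}. What we add is that the method needs no closed formula like Euler's, because the unevaluated coefficients converge to exactly the sums in Theorem \ref{main}.

The remaining sections are not needed for this proof. In Section \ref{closed section} we evaluate the normalising factors. Write $E(q)=\prod_{i\geq 1}(1-q^i)$.

\begin{thm}\label{closed}
For $0<q<1$ and $t>0$
\begin{align*}
\Se(q,t)&=\frac{E(q^2)}{E(q)^2}\prod_{i\geq 1}\left(1+(t^2-2)q^{2i-1}+q^{4i-2}\right)\\
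&=\frac{1}{E(q^2)}+\frac{1}{E(q)^2}\sum_{i\geq 1}\sum_{n\geq i}(-1)^{n-i}\binom{n+i-1}{2i-1}\frac{n}{i}\,q^{n^2}t^{2i},\\
\So(q,t)&=\frac{E(q^2)}{E(q)^2}\prod_{i\geq 1}\left(1+(t^2-2)q^{2i}+q^{4i}\right)\\
&=\frac{E(q^2)^3}{E(q)^2}+\frac{1}{E(q)^2}\sum_{i\geq 1}\sum_{n\geq i}(-1)^{n-i}\binom{n+i}{2i}\frac{2n+1}{2i+1}\,q^{n(n+1)}t^{2i}.
\end{align*}
\end{thm}

The two series are Conjecture 1.2 of \cite{bfj}, and the two products answer a question from Sections 3.2 and 4.3 of that paper.

Finally, in Section \ref{k section} we repeat the proof of Theorem \ref{main} with a polynomial of any degree in place of $1+tx+x^2$.

\begin{thm}\label{k main}
Let $k\geq 1$ and let $\underline t=(t_0,\dots,t_k)$ be positive numbers with $t_0=t_k=1$. For $0<q<1$ and complex $z\neq 0$
\[\sum_{m=0}^{k-1}\sum_{\ell\in\Z}S^{(k)}_{-m}(q,\underline t)\,q^{\frac{k\ell(\ell+1)}{2}-m\ell}z^{k\ell-m}=\prod_{i\geq 1}\left(\sum_{\alpha=0}^k t_{k-\alpha}q^{\alpha i}z^{\alpha}\right)\left(\sum_{\alpha=0}^k t_\alpha q^{\alpha(i-1)}z^{-\alpha}\right).\]
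\end{thm}

Here
\[S^{(k)}_{-m}(q,\underline t)=\sum_{\uo\in\cH^{-m}}q^{\sum_{i\geq 1}i(\omega_i-\I\{i\equiv m\bmod k\})}\prod_{r\geq 1}t_{i_r-i_{r-1}}.\]
A sequence of non-negative integers lies in $\cH^{-m}$ if it contains no run of $k$ zeroes and $\omega_i=\I\{i\equiv m\bmod k\}$ for all large $i$. The positions of its non-zero entries are $i_1<i_2<\cdots$, and $i_0=0$, so all but finitely many factors of the last product are $t_k=1$. Taking every $t_\alpha=1$ recovers the $k$-exclusion identities of \cite[Theorem 1.3]{bfj}.

\section{The three variable identities}\label{three section}
Fix $0<q<1$ and $t>0$, and put $g(x)=1+tx+x^2$. For $n\in\Z$ let $\epsilon(n)\in\{0,1\}$ be the parity of $n$, and let $e(n)=\lfloor (n+1)^2/4\rfloor$, so that
\[e(2\ell)=\ell(\ell+1)\qquad\text{and}\qquad e(2\ell+1)=(\ell+1)^2.\]
Since $\sum_i q^i<\infty$, all products below converge absolutely and may be multiplied out.

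\subsection{Standing up a partition}\label{stand up}
For $n\geq 0$ let $\cH_n$ be the set of sequences in $\cH^e\cup\cH^o$ of the form
\[(\omega_1,\dots,\omega_n,0,1,0,1,\dots).\]
Writing $\gamma_i=\I\{i\equiv n\bmod 2\}$, define
\begin{equation}\label{partial}
S_n=\sum_{\uo\in\cH_n}\ \prod_{i=1}^n q^{i(\omega_i-\gamma_i)}\,t^{2(\I\{\omega_i\geq 1\}-\gamma_i)},
\end{equation}
and set $S_n=0$ for $n<0$. The summand in \eqref{partial} is the summand of $\Se$ if $n$ is even, and of $\So$ if $n$ is odd. The sets $\cH_0\subset\cH_2\subset\cdots$ exhaust $\cH^e$ and the sets $\cH_1\subset\cH_3\subset\cdots$ exhaust $\cH^o$. Hence
\begin{equation}\label{limit}
S_{2N}\uparrow\Se(q,t)\qquad\text{and}\qquad S_{2N+1}\uparrow\So(q,t)\qquad\text{as }N\to\infty.
\end{equation}

\begin{lem}\label{one sided}
For all $x$,
\[\prod_{i\geq 1}g(xq^i)=\sum_{n\geq 0}t^{\epsilon(n)}q^{e(n)}S_n\,x^n.\]
\end{lem}

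\begin{proof}
The coefficient of $x^n$ on the left is a sum over partitions $\lambda_1\geq\dots\geq\lambda_n\geq 1$ with no three equal parts. If the parts have sum $|\lambda|$ and take $d$ different values, then $2d-n$ of these values occur exactly once, and so $\lambda$ contributes $q^{|\lambda|}t^{2d-n}$.

Send $\lambda$ to
\[\uo=(\lambda_1-\lambda_2,\ \dots,\ \lambda_{n-1}-\lambda_n,\ \lambda_n,\ 0,1,0,1,\dots).\]
This sequence avoids two neighbouring zeroes precisely when $\lambda_n\neq 0$ and no three parts are equal. The map is therefore a bijection onto $\cH_n$, with inverse $\lambda_i=\omega_i+\dots+\omega_n$. We have
\[\sum_{i=1}^n i\omega_i=|\lambda|,\qquad \sum_{i=1}^n\I\{\omega_i\geq 1\}=d,\qquad \sum_{i=1}^n i\gamma_i=e(n),\qquad 2\sum_{i=1}^n\gamma_i=n+\epsilon(n).\]
So $\uo$ contributes $q^{|\lambda|-e(n)}t^{2d-n-\epsilon(n)}$ to $S_n$, as required.
\end{proof}

For example, $\lambda=(5,3,3,1)$ contributes $q^{12}t^2$ to the coefficient of $x^4$. Its image $(2,0,2,1,0,1,\dots)$ contributes $q^6t^2$ to $S_4$, and $e(4)=6$.

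\subsection{Identities}\label{identities}
It remains to shift the product in Lemma \ref{one sided}.

\begin{proof}[Proof of Theorem \ref{main}]
For $N\geq 0$ and $z\neq 0$ let
\[P_N(z)=\prod_{i\geq 1}g(zq^i)\prod_{i=0}^{N-1}g(z^{-1}q^{i}),\]
so that $P_N(z)\to P(z)$ as $N\to\infty$. Since $g(z^{-1}q^i)=z^{-2}q^{2i}g(zq^{-i})$,
\[P_N(z)=z^{-2N}q^{N(N-1)}\prod_{i\geq 1}g(zq^{i-N}).\]
Apply Lemma \ref{one sided} with $x=zq^{-N}$ and write $n=2N+j$. As $e(2N+j)=e(j)+N(N+j+1)$, the exponent of $q$ in the $j$th term is $N(N-1)+e(2N+j)-N(2N+j)=e(j)$. Thus
\begin{equation}\label{semi finite}
P_N(z)=\sum_{j\in\Z}t^{\epsilon(j)}q^{e(j)}S_{2N+j}\,z^j.
\end{equation}
Separating even and odd $j$ gives
\begin{align*}
P_N(z)+P_N(-z)&=2\sum_{\ell\in\Z}S_{2(N+\ell)}\,q^{\ell(\ell+1)}z^{2\ell},\\
P_N(z)-P_N(-z)&=2t\sum_{\ell\in\Z}S_{2(N+\ell)+1}\,q^{(\ell+1)^2}z^{2\ell+1}.
\end{align*}
For $z>0$ every term on the right is non-negative and non-decreasing in $N$. Letting $N\to\infty$, the theorem follows from \eqref{limit} by monotone convergence. In particular $\Se$ and $\So$ are finite.
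\end{proof}

\begin{remark}
The identities hold for all non-zero complex $q$, $t$ and $z$ with $|q|<1$. Indeed, the modulus of each monomial in \eqref{partial} and \eqref{semi finite} is the same monomial evaluated at $(|q|,|t|,|z|)$, and we have just shown that these are summable. So the proof applies with dominated convergence in the last step.
\end{remark}

\section{Closed forms for the normalising factors}\label{closed section}
In this section we compute two coefficients of $P(z)$ in a second way, by splitting it into two triple products. This follows the treatment of $t=1$ and $t=2$ by Andrews \cite[Section 5]{frobenius}, and of $t=2$ in \cite[Section 4.2]{bfj}.

\begin{proof}[Proof of Theorem \ref{closed}]
Choose a complex number $u$ with $t=u+u^{-1}$, so that $g(x)=(1+ux)(1+u^{-1}x)$. Then $P(z)=J(uz)J(u^{-1}z)$, where
\[J(z)=\prod_{i\geq 1}(1+zq^i)(1+z^{-1}q^{i-1})=\frac{1}{E(q)}\sum_{n\in\Z}q^{\frac{n(n+1)}{2}}z^n\]
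by \eqref{jtp} at $(q^{1/2},q^{1/2}z)$. By Theorem \ref{main} and the remark above, the coefficients of $z^0$ and $z^{-1}$ in the Laurent series of $P$ are $\Se$ and $t\So$. Therefore
\begin{equation}\label{theta}
E(q)^2\,\Se=\sum_{n\in\Z}q^{n^2}u^{2n},\qquad E(q)^2\,t\So=\sum_{n\in\Z}q^{n(n+1)}u^{2n+1}.
\end{equation}
Apply \eqref{jtp} to these sums with $z=u^2$ and $z=qu^2$ respectively. Since $u^2+u^{-2}=t^2-2$ and $u(1+u^{-2})=t$, we obtain the two products.

For the series we use the classical expansion of the Chebyshev polynomials,
\[u^r+u^{-r}=L_r(t):=\sum_{0\leq j\leq r/2}(-1)^j\frac{r}{r-j}\binom{r-j}{j}t^{r-2j}\qquad\text{for }r\geq 1.\]
Pairing $n$ with $-n$ in the first sum of \eqref{theta}, and with $-n-1$ in the second, gives
\[E(q)^2\,\Se=1+\sum_{n\geq 1}q^{n^2}L_{2n}(t),\qquad E(q)^2\,\So=\sum_{n\geq 0}q^{n(n+1)}\frac{L_{2n+1}(t)}{t}.\]
The absolute values of the coefficients of $L_r$ sum to at most $2^{r+1}$, so we may collect powers of $t$. For $1\leq i\leq n$, taking $j=n-i$ shows that the coefficients of $t^{2i}$ in $L_{2n}(t)$ and $L_{2n+1}(t)/t$ are
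\[(-1)^{n-i}\binom{n+i-1}{2i-1}\frac{n}{i}\qquad\text{and}\qquad(-1)^{n-i}\binom{n+i}{2i}\frac{2n+1}{2i+1},\]
and for $i>n$ both vanish. The constant terms of $\Se$ and $\So$ are found by letting $t\to 0$ in the products. As $\prod_{i\geq 1}(1-q^{2i-1})=E(q)/E(q^2)$, they are $1/E(q^2)$ and $E(q^2)^3/E(q)^2$.
\end{proof}

\section{The $k$-exclusion identities}\label{k section}
We now take $g(x)=\sum_{\alpha=0}^k t_\alpha x^\alpha$ and $g^*(x)=x^kg(x^{-1})$. The right hand side of Theorem \ref{k main} is then
\[Q(z)=\prod_{i\geq 1}g^*(zq^i)\,g(z^{-1}q^{i-1}).\]

\subsection{Standing up a partition}
Write $n\geq 0$ as $n=kM+m$ with $0\leq m<k$. Let $\cH_n$ now be the set of $\uo\in\cH^{-m}$ with $\omega_i=\I\{i\equiv m\bmod k\}$ for all $i>n$, and let $S_n$ be the sum defining $S^{(k)}_{-m}(q,\underline t)$ restricted to $\cH_n$. Again set $S_n=0$ for $n<0$. As before, $S_{kM+m}\uparrow S^{(k)}_{-m}(q,\underline t)$ as $M\to\infty$.

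\begin{lem}\label{k one sided}
For all $x$,
\[\prod_{i\geq 1}g(xq^i)=\sum_{m=0}^{k-1}\sum_{M\geq 0}q^{\frac{kM(M+1)}{2}+m(M+1)}S_{kM+m}\,x^{kM+m}.\]
\end{lem}

\begin{proof}
Let $n=kM+m$. The coefficient of $x^n$ on the left is a sum over partitions $\lambda_1\geq\dots\geq\lambda_n\geq 1$ with no $k+1$ equal parts. Each contributes $q^{|\lambda|}$, times a factor $t_\alpha$ for every value that occurs exactly $\alpha$ times. Let $\uo$ begin with $\lambda_1-\lambda_2,\dots,\lambda_{n-1}-\lambda_n,\lambda_n$ and continue with $\omega_i=\I\{i\equiv m\bmod k\}$. The continuation starts with exactly $k-1$ zeroes, so $\uo$ has no run of $k$ zeroes precisely when $\lambda_n\neq 0$ and no $k+1$ parts are equal. Hence $\lambda\mapsto\uo$ is a bijection onto $\cH_n$.

The differences $i_r-i_{r-1}$ with $i_r\leq n$ are the multiplicities of the values in $\lambda$, and all later differences equal $k$. So the factors $t_\alpha$ match. The powers of $q$ match because $\sum_{i=1}^n i\omega_i=|\lambda|$ and
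\[\sum_{i=1}^n i\,\I\{i\equiv m\bmod k\}=\sum_{s=0}^M(ks+m)=\frac{kM(M+1)}{2}+m(M+1).\qedhere\]
\end{proof}

\subsection{Identities}
To agree with the indexing in \cite{bfj}, this time we truncate the factors containing positive powers of $z$.

\begin{proof}[Proof of Theorem \ref{k main}]
Since $g^*(zq^i)=z^kq^{ki}g(z^{-1}q^{-i})$, we have
\[Q_N(z):=\prod_{i=1}^N g^*(zq^i)\prod_{i\geq 1}g(z^{-1}q^{i-1})=z^{kN}q^{\frac{kN(N+1)}{2}}\prod_{i\geq 1}g(z^{-1}q^{i-N-1}).\]
Apply Lemma \ref{k one sided} with $x=z^{-1}q^{-N-1}$ and put $\ell=N-M$. The exponent of $z$ is $k\ell-m$, and that of $q$ is
\[\frac{kN(N+1)}{2}+\frac{kM(M+1)}{2}+m(M+1)-(N+1)(kM+m)=\frac{k\ell(\ell+1)}{2}-m\ell.\]
Thus
\[Q_N(z)=\sum_{m=0}^{k-1}\sum_{\ell\in\Z}S_{k(N-\ell)+m}\,q^{\frac{k\ell(\ell+1)}{2}-m\ell}z^{k\ell-m}.\]
Let $N\to\infty$. Monotone convergence proves the theorem for $z>0$. For any other $z\neq 0$ we use dominated convergence, with the series at $|z|$ as majorant.
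\end{proof}

If $\zeta_k$ is a primitive $k$th root of unity then $\sum_{r=0}^{k-1}\zeta_k^{-r(m+j)}=k\,\I\{j\equiv -m\bmod k\}$. So for each $m\in\{0,\dots,k-1\}$ Theorem \ref{k main} gives
\[k\sum_{\ell\in\Z}S^{(k)}_{-m}(q,\underline t)\,q^{\frac{k\ell(\ell+1)}{2}-m\ell}z^{k\ell-m}=\sum_{r=0}^{k-1}\zeta_k^{-rm}\,Q(\zeta_k^{-r}z).\]
When every $t_\alpha=1$ this is \cite[Theorem 1.3]{bfj} in its original form.

Bal\'azs, Fretwell and Jay close their paper by asking for a family of $0$-$1$-$\cdots$-$k$ processes that can be stood up to give a multivariable extension of these identities. Theorem \ref{k main} is such an extension, but our proof involves no dynamics, and we do not address which processes give rise to it.

\end{document}
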